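\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Classical Spacetime for All Times from Semiclassical Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semiclassical Einstein equation for an expanding FRW
universe with a self-interacting scalar field in a single-well potential
reproduces the classical solution with relative error $O(\hbar)$, uniformly
for all future times. The state obeys the exact Schr\"odinger equation and
need not be coherent. We obtain the leading quantum correction with a uniform
remainder, and show that a false vacuum can destroy the uniformity.
\end{abstract}

\maketitle

The Wheeler-DeWitt equation \cite{dewitt} quantizes both geometry and matter,
and classical cosmology is usually recovered from it in two steps
\cite{kiefer}. Gravity first becomes classical, with
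$\langle\hat T_{\mu\nu}\rangle$ as its source, and this source then reduces
to that of a classical field. For a free homogeneous field in an FRW universe
the second step has been studied in coherent states \cite{kim} and in
nonclassical states \cite{finelli}. Kim, Ji, Shin and Soh \cite{kjss} wrote
the coherent-state Einstein equation for a general potential $V$. They
suggested that coherence may be necessary for classical spacetime and may be
partly due to the expansion. Their invariant operators, however, exist only
when $V'(\phi)\propto\phi$. For other potentials the Gaussian state is a
variational approximation whose error was not estimated. Quantum backreaction
has since been treated by moment expansions \cite{bojowald} and numerically
\cite{husain,muzammil}, and existence theorems are known for free fields with
all their modes \cite{pinamonti}. The rigorous theory of wave packets
\cite{hepp} gives expansions to all orders up to the Ehrenfest time
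$t\sim\ln(1/\hbar)$, in quantum mechanics \cite{combescure} and recently for
self-interacting fields \cite{ammari}. Estimates for all times are known in
short-range scattering \cite{scattering}. These wave-packet theorems do not
include gravitational backreaction.

In this paper we carry out the second step with an error bound that holds for
all $t\ge0$. For single-well potentials, which include every nonnegative
polynomial whose only critical point is a nondegenerate minimum, the scale
factor, the Hubble rate, the energy density and the mean field agree with the
classical ones to relative order $\hbar$ [Eq.~(\ref{main})]. This order is
optimal. The initial wave packet may have any shape. The corrected Einstein
equation of Ref.~\cite{kjss}, taken to first order in $\hbar$, is proved for
the exact state with a uniform remainder [Eq.~(\ref{corrected})]. For more
general potentials the geometry stays classical while $a\le\hbar^{-L}$, for
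any fixed $L$, and an example shows that it need not stay so forever. There
are three obstacles to the proof. The background depends on the state, the
cubic coupling in a flat universe decays only like $1/t$, and a small tail of
the wave function can dominate an energy density that tends to zero. To our
knowledge no such bound was known for an interacting field.

We consider an FRW universe with $k=0$ or $-1$, and return to $k=1$ later. We
set $c=8\pi G/3=1$ and the comoving volume to one, write $H=\dot a/a>0$, and
allow a constant vacuum energy density $\Lambda\ge0$. The classical equations
are
\begin{equation}
H_c^2+\frac{k}{a_c^2}=\Lambda+\rho_c,\qquad
\rho_c=\frac{\dot\phi_c^2}{2}+V(\phi_c),\qquad
\ddot\phi_c+3H_c\dot\phi_c+V'(\phi_c)=0,
\label{cl}
\end{equation}
and the semiclassical equations are
\begin{equation}
H^2+\frac{k}{a^2}=\Lambda+\rho,\qquad
\rho=\langle\psi,\hat\rho\psi\rangle,\qquad
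i\hbar\,\partial_t\psi=a^3\hat\rho\,\psi ,
\label{sc}
\end{equation}
where
\begin{equation}
\hat\rho=\frac{\hat v^2}{2}+V(\phi),\qquad
\hat v=\frac{\hat\pi}{a^3}=-i\epsilon^2\partial_\phi,\qquad
\epsilon=\hbar^{1/2}s,\qquad s=a^{-3/2}.
\end{equation}
Throughout, $V$ is smooth and polynomially bounded, $m^2=V''(0)$, and
\begin{equation}
V\ge V(0)=0,\qquad \Omega^2\equiv m^2-\tfrac94\Lambda>0,\qquad
|V^{(j)}|\le C_j(1+V)\quad(j\ge1).
\label{V1}
\end{equation}
We call $V$ a {\it single well} if in addition, for some $\theta>0$,
\begin{equation}
\phi V'\ge\theta V,\qquad V\ge\theta\phi^2,\qquad
|\phi V^{(j)}|\le C_j(1+V)\quad(j\ge1).
\label{V2}
\end{equation}
Neither convexity, symmetry nor weak coupling is required.

We fix a solution of Eq.~(\ref{cl}) with initial data
$(a_c,\phi_c,\dot\phi_c)=(a_0,\phi_0,v_0)$, such that $\rho_c(0)>0$ and
$(\phi_c,\dot\phi_c)\to0$ as $t\to\infty$. For a single well this convergence
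will be seen to be automatic. In Eq.~(\ref{sc}) we take $a(0)=a_0$ and
\begin{equation}
\psi(\phi,0)=\epsilon_0^{-1/2}\,e^{ia_0^3v_0(\phi-\phi_0)/\hbar}\,
f\Bigl(\frac{\phi-\phi_0}{\epsilon_0}\Bigr),\qquad \epsilon_0=\epsilon(0).
\label{data}
\end{equation}
The normalized profile $f(x)$ may depend on $\hbar$. It must stay in a bounded
subset of the Schwartz space $\mathcal S$, and the means of $x$ and
$p=-i\partial_x$ in $f$ must be $O(\hbar^{1/2})$. Coherent, squeezed and
displaced number states are examples. We allow $f$ to take values in an
auxiliary Hilbert space on which all operators act trivially, so mixed states
are included. Below, $\hbar$ is sufficiently small. The constants $C$ may
depend on $V$, $\Lambda$, the classical solution, the bounds on $f$ and the
orders of expansion, but never on $\hbar$ or on time.

We first show that Eq.~(\ref{sc}) has a global solution. Put $w=1+V$. For
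$n=0,\frac12,1,\dots$ we say that $\sum_{l\le2n}c_l(\phi)\hat v^l$ has
{\it order} $n$ if $|c_l^{(j)}|\le C_jw^{n-l/2}$ for all $j\ge0$, and we set
\begin{equation}
|\chi|_n=\sum_{l\le2n}\|w^{n-l/2}\hat v^l\chi\| .
\end{equation}
By the Leibniz rule, orders add under multiplication, and the commutator of
operators of orders $n$ and $n'$ is $\epsilon^2$ times an operator of order
$n+n'-\frac12$. An operator of order $n$ is bounded by $C|\chi|_n$.
Integration by parts bounds the expectation value of an operator of order $2n$
by $C|\chi|_n^2$.

Let $\hat D=(\phi\hat v+\hat v\phi)/2$ and $\hat G=\hat\rho+b\hat D$, where
$b=0$ in general and $b$ may be any sufficiently small number for a single
well. Then $\hat G$ has order one. We have the identity
\begin{equation}
\tfrac14\|\hat v^2\chi\|^2+\|V^{1/2}\hat v\chi\|^2+\|V\chi\|^2
=\|\hat\rho\chi\|^2+\tfrac12\epsilon^4\langle\chi,V''\chi\rangle ,
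\end{equation}
and for a single well
$\|\hat D\chi\|\le\theta^{-1/2}\|V^{1/2}\hat v\chi\|+\epsilon^2\|\chi\|$.
Hence
\begin{equation}
\|\hat v^2\chi\|+\|V^{1/2}\hat v\chi\|+\|V\chi\|
\le C\bigl(\|\hat G\chi\|+\epsilon^2\|\chi\|\bigr).
\label{ell1}
\end{equation}
Applying this to $w^{n-l/2}\hat v^l\chi$ and commuting $\hat G$ through gives
$|\chi|_{n+1}\le C(|\hat G\chi|_n+|\chi|_n+\epsilon^2|\chi|_{n+1})$. The last
term is absorbed for small $\hbar$, so for each of the finitely many integers
$n$ that we shall need,
\begin{equation}
|\chi|_n\le C\sum_{j=0}^n\|\hat G^j\chi\| .
\label{elln}
\end{equation}
All powers of a Schr\"odinger operator with a smooth nonnegative potential are
essentially self-adjoint on $C_c^\infty$ \cite{chernoff}. The domain of
$\hat\rho^n$ is therefore the completion $Y_n$ of $C_c^\infty$ in
$|\cdot|_n$, which does not depend on $a$.

We use the following case of Kato's theorem \cite{kato}. Let $Y$ be a dense,
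continuously embedded subspace of $L^2$, and let a self-adjoint Hamiltonian be
norm-continuous in $t$ as a map $Y\to L^2$. If it commutes at each time with a
continuously differentiable family of isomorphisms $Y\to L^2$, it generates a
unique unitary propagator, which preserves $Y$ and is strongly continuous on
it. With the isomorphisms $(1+\hat\rho)^n$, this solves the Schr\"odinger
equation in $Y_n$ for any given $a\in C^1$. Denoting Heisenberg derivatives by
a dot, we find the exact relations
\begin{equation}
\dot{\hat\rho}=-3H\hat v^2,\qquad
\dot{\hat D}=\hat v^2-\phi V'-3H\hat D .
\label{heis}
\end{equation}
In particular $\rho(0)(a_0/a)^6\le\rho\le\rho(0)$ on any expanding background.

Let $H_0$ be the initial Hubble rate fixed by Eq.~(\ref{sc}), and consider
backgrounds with $0\le\dot a/a\le H_0$ on a finite interval. By
Eqs.~(\ref{heis}) and (\ref{ell1}),
$\frac{d}{dt}\|\hat\rho\psi\|\le CH_0(\|\hat\rho\psi\|+1)$, so
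$|\psi|_1$ is bounded uniformly over these backgrounds. Duhamel's formula then
shows that $\psi(t)\in L^2$, and with it $\rho(t)$, is Lipschitz in $\ln a$
for the supremum norm on $[0,t]$. (Here alone the constant depends on $\hbar$
and on the interval.) The map
\begin{equation}
\ln a\;\longmapsto\;\ln a_0+\int_0^t\bigl(\Lambda-k/a^2+\rho\bigr)^{1/2}dt'
\end{equation}
preserves this class of backgrounds, and its radicand is bounded away from
zero. Its Picard iterates thus converge in $C^1$ on every finite interval, and
Eq.~(\ref{sc}) has a unique global expanding solution. It satisfies
\begin{equation}
\dot H=\frac{k}{a^2}-\frac32\langle\hat v^2\rangle,\qquad
-3H^2\le\dot H\le0 .
\label{Hdot}
\end{equation}
The lower bound on $\rho$ forces $a\to\infty$. The same relations hold for the
classical solution.

We next control the tail of the wave function in a single well. As in the
theory of damped oscillations \cite{haraux}, we add a multiple of $\hat D$ to
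the energy. For $\hat G_\beta=\hat\rho+\beta H\hat D$, Eq.~(\ref{heis}) gives
\begin{equation}
\dot{\hat G}_\beta=-H\hat\Pi,\qquad
\hat\Pi=(3-\beta)\hat v^2+\beta\phi V'+\beta\bigl(3H-\dot H/H\bigr)\hat D .
\label{Gdot}
\end{equation}
By Eq.~(\ref{Hdot}) the last term is bounded, as a quadratic form, by
$\hat v^2+9\beta^2H_0^2\phi^2$. We may therefore fix a small $\beta>0$ and a
$\gamma>0$, both independent of $\hbar$, such that $\hat G=\hat G_\beta$ obeys
Eq.~(\ref{elln}) and
\begin{equation}
\tfrac12\hat\rho\le\hat G\le2\hat\rho,\qquad
\hat\Pi\ge\hat v^2+\tfrac12\beta\theta V\ge\gamma\hat G .
\end{equation}
It follows that
\begin{equation}
\rho\le4\rho(0)\,(a_0/a)^{\gamma}.
\label{decay}
\end{equation}
The same calculation with numbers in place of operators proves that
$(\phi_c,\dot\phi_c)\to0$.

Although $\gamma$ may be small, high moments decay quickly. Choose an integer
$\ell\ge1$ with $(2\ell+1)\gamma\ge6$. The Heisenberg derivative of
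$\hat G^{2\ell+1}$ is $-H$ times
\begin{equation}
\sum_{j=0}^{2\ell}\hat G^j\hat\Pi\hat G^{2\ell-j}
=(2\ell+1)\hat G^\ell\hat\Pi\hat G^\ell
+\sum_{j=1}^{\ell}\hat G^{\ell-j}\bigl[\hat G^j,[\hat G^j,\hat\Pi]\bigr]
\hat G^{\ell-j}.
\end{equation}
The first term on the right is at least $6\hat G^{2\ell+1}$. Since $\hat\Pi$
has order one, the second is $\epsilon^4$ times an operator of order $2\ell$.
The moments $\langle\hat G^j\rangle$ are log-convex in $j$, so
Eq.~(\ref{elln}) bounds its expectation value by
$C\epsilon^4(1+\langle\hat G^{2\ell+1}\rangle)$. For small $\hbar$ we obtain
$\frac{d}{dt}\langle\hat G^{2\ell+1}\rangle
\le-5H\langle\hat G^{2\ell+1}\rangle+CHa^{-6}$. The initial value is bounded
uniformly in $\hbar$, and hence
\begin{equation}
\langle\hat G^{2\ell+1}\rangle\le Ca^{-5}.
\end{equation}
Put $\tau=1/(2\ell)$. At any time when $\rho\le Ca^{-3}$ we have
$\langle\hat G^2\rangle\le\langle\hat G\rangle^{1-\tau}
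\langle\hat G^{2\ell+1}\rangle^{\tau}\le Ca^{-3-2\tau}$, and
Eq.~(\ref{ell1}) gives
\begin{equation}
a^3\langle V^{3/2}\rangle\le a^3\|V^{1/2}\psi\|\,\|V\psi\|\le Ca^{-\tau}.
\label{tail}
\end{equation}

We now return to a general potential and study the stability of the classical
solution. Its oscillatory late-time behavior is well known
\cite{turner,rendall}, and we derive the form that we need. For $\beta=3/2$,
Eq.~(\ref{Gdot}) becomes the virial identity
\begin{equation}
\frac{d}{dt}\bigl(a^3\hat G_{3/2}\bigr)
=\tfrac32a^3\bigl[H(2V-\phi V')+\dot H\hat D\bigr].
\label{virial}
\end{equation}
Its classical version governs
$\tilde M_c=a_c^3(\rho_c+\frac32H_c\phi_c\dot\phi_c)$. Since $H_c^2\to\Lambda$
and $\Omega^2>0$, at late times $\tilde M_c$ is comparable to
$M_c=a_c^3\rho_c$ and to $a_c^3(\phi_c^2+\dot\phi_c^2)$. Thus
$|d\ln\tilde M_c/dt|\le C(|\dot H_c|+H_c|\phi_c|)$. The first term is
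integrable because $H_c$ is monotone. Since $\phi_c\to0$, we get
$\tilde M_c\le Ca_c$ and so $|\phi_c|\le C/a_c$, which makes the second term
integrable too. Therefore $M_c$ lies between two positive constants, and
$a_c^{3/2}(\phi_c,\dot\phi_c)$ is bounded. Whenever $M=a^3\rho$ lies between
two positive constants, the Friedmann equation and Eq.~(\ref{Hdot}) give
\begin{equation}
s^2+Hs+\frac{|k|}{a^2}+|\dot H|\le C\,\frac Ha,
\qquad\text{while}\qquad \int_t^\infty\frac Ha\,dt'=\frac1{a(t)}.
\label{weight}
\end{equation}
Terms of size $H/a$ are thus integrable. Terms of size $s$ need not be, since
$s\sim1/t$ when $k=\Lambda=0$.

Let $q$ be the classical test field on the {\it semiclassical} background, and
let $u$ solve its linearized equation with fixed initial data:
\begin{equation}
\ddot q+3H\dot q+V'(q)=0,\quad q(0)=\phi_0,\quad\dot q(0)=v_0,\qquad
\ddot u+3H\dot u+V''(q)u=0 .
\label{test}
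\end{equation}
Put $X=q/s$, $P=\dot q/s$, $\xi=u/s$, $Z=(X,\dot X,\xi,\dot\xi)$ and
$K=a^3\langle\hat v^2\rangle/2$. The quantum source differs from that of the
test field by
\begin{equation}
\Delta=\bigl|K-\tfrac12P^2\bigr|+\bigl|M-K-V(sX)/s^2\bigr| .
\end{equation}
A subscript $c$ denotes the same quantities on the classical solution, and
$\delta$ denotes the difference from them at equal $t$. We claim that there
are $\eta_0>0$ and $C$, independent of $T$, such that
\begin{equation}
\sup_{[0,T]}\Delta\le\eta\le\eta_0\quad\Longrightarrow\quad
\sup_{[0,T]}\bigl(|\delta\ln a|+|\delta\ln H|+|\delta M|+|\delta Z|\bigr)
\le C\eta ,
\label{stab}
\end{equation}
and that $Z_c$ is bounded.

The geometry is controlled by $M$ alone. Suppose that
$|\delta\ln M|\le\lambda$ on $[0,t]$. Since $H^2=\Lambda+|k|/a^2+M/a^3$, the
inequality $\delta\ln a>\lambda/3$ would imply $H<H_c$, and
$\delta\ln a<-\lambda/3$ would imply $H>H_c$. Hence on $[0,t]$
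\begin{equation}
|\delta\ln a|\le\lambda/3,\qquad|\delta\ln H|\le\lambda .
\label{compare}
\end{equation}
For the field, with $g=V'''(0)$, Eq.~(\ref{test}) reads
\begin{align}
\ddot X+\Omega^2X&=-\tfrac12sgX^2+\kappa X+s^2R_1(s,X),\nonumber\\
\ddot\xi+\Omega^2\xi&=-sgX\xi+\kappa\xi+s^2R_2(s,X)\,\xi ,
\label{Xeq}
\end{align}
where $R_1$ and $R_2$ are smooth up to $s=0$, and
\begin{equation}
\kappa=\tfrac94(H^2-\Lambda)+\tfrac32\dot H
=-\frac{3k}{4a^2}+\tfrac94(M-2K)s^2 .
\end{equation}
We write this as $\dot Z=AZ+sQ(Z)+\cdots$, where $Q$ is quadratic and $A$ is
diagonalizable with eigenvalues $\pm i\Omega$. The term $sQ$ is removed by one
step of Poincar\'e's normal form \cite{arnold}. On quadratic maps the operator
$\tilde Q\mapsto\tilde Q'(Z)AZ-A\tilde Q(Z)$ has eigenvalues $\pm i\Omega$ and
$\pm3i\Omega$, so some $\tilde Q$ is sent to $-Q$. Then
$\zeta=Z+s\tilde Q(Z)$ satisfies
\begin{equation}
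\dot\zeta=A\zeta-\tfrac32Hs\,\tilde Q(Z)+\kappa R_3(s,Z)+s^2R_4(s,Z)
\label{nf}
\end{equation}
with smooth $R_3$ and $R_4$. The last two components of $\tilde Q$, $R_3$ and
$R_4$ are linear in $(\xi,\dot\xi)$. On the classical solution $(X,\dot X)$ is
bounded, and so is $e^{tA}$. Equation (\ref{weight}) and Gronwall's inequality
then show that $Z_c$ is bounded.

Now let $\mu(t)=\sup_{[0,t]}(|\delta M|+|\delta K|+|\delta Z|)$. Up to any
fixed time $T_0$, the variables $(a,q,u)$ solve the classical system with an
error $O(\eta)$ in the Friedmann equation. Ordinary continuous dependence
gives $\mu\le C(T_0)\eta$ there. For $t\ge T_0$, as long as
$\mu\le\min(1,\frac12\inf M_c)$, Eq.~(\ref{compare}) gives
$|\delta\ln a|+|\delta\ln H|\le C\mu$. By Eq.~(\ref{weight}), the last three
terms of Eq.~(\ref{nf}) then differ from their classical values by at most
$C\mu H_c/a_c$, and so does $H^2$. Integrating Eq.~(\ref{nf}) from $T_0$ we
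find
\begin{equation}
|\delta Z|\le|\delta\zeta|+C\mu s_c\le C(T_0)\eta+\frac{C\mu}{a_c(T_0)},
\qquad|\delta H|+|\delta s|\le\frac{C\mu}{a_c(T_0)} .
\end{equation}
Since $P=\dot X-\frac32HX$ and $V(sX)/s^2$ is smooth in $(s,X)$, we also have
$|\delta M|+|\delta K|\le C(\eta+|\delta Z|+|\delta H|+|\delta s|)$. Thus
$\mu\le C(T_0)\eta+C\mu/a_c(T_0)$, where the second constant is independent of
$T_0$. We choose $T_0$ so large that the last term is at most $\mu/2$, and
then $\eta_0$ small. Continuity of $\mu$ proves Eq.~(\ref{stab}).

It remains to estimate $\Delta$. Initially $\Delta=O(\hbar)$. We work on an
arbitrary interval $[0,T]$ on which $\Delta\le\eta_0$. There
Eq.~(\ref{weight}) holds and $Z$ is bounded, with constants independent of
$T$. Following Hepp and Hagedorn \cite{hepp}, we associate to a wave function
its {\it profile} $F$ by
\begin{equation}
\psi=\epsilon^{-1/2}e^{i[S+a^3\dot q(\phi-q)]/\hbar}
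F\Bigl(\frac{\phi-q}{\epsilon},t\Bigr),\qquad
S=\int_0^ta^3\bigl[\tfrac12\dot q^2-V(q)\bigr]dt' .
\end{equation}
This map is unitary. On profiles, $\phi=q+\epsilon x$ and
$\hat v=\dot q+\epsilon p$, and the Schr\"odinger equation becomes
\begin{equation}
i\partial_tF=\bigl[\tfrac12p^2+\tfrac12V''(q)x^2+\tfrac34H(xp+px)+W\bigr]F,
\qquad F(0)=f,
\end{equation}
where
\begin{equation}
W=\epsilon^{-2}\bigl[V(q+\epsilon x)-V(q)-\epsilon V'(q)x
-\tfrac12\epsilon^2V''(q)x^2\bigr].
\end{equation}
We say that a profile is $O(\sigma)$ if each of its Schwartz seminorms is at
most $C\sigma$. An operator is $O(\sigma)$ if it sends $O(1)$ profiles to
$O(\sigma)$ profiles.

Let $U_0(t)$ be the propagator of the quadratic part, and let a subscript $I$
denote the interaction picture, so that $x_I=U_0^\dagger xU_0$. Then $sx_I$
solves the equation for $u$ in Eq.~(\ref{test}), and its derivative is $sp_I$.
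Since $Z$ is bounded, $(x_I,p_I)$ is a bounded symplectic transform of
$(x,p)$. Hence $U_0$ and $U_0^\dagger$ are $O(1)$. Taylor's formula and
$q=O(s)$ give
\begin{equation}
W_I=\tfrac16\epsilon V'''(q)x_I^3+O(\hbar s^2)
=\tfrac16\epsilon gx_I^3+O(\hbar^{1/2}s^2).
\label{WI}
\end{equation}
The cubic term need not be integrable in time, but it is a time derivative up
to an integrable error. Put $y=\dot x_I$ and
\begin{equation}
B=-\frac{\epsilon g}{6\Omega^2}\Bigl(x_Iyx_I+\frac{2}{3\Omega^2}y^3\Bigr)
=O(\hbar^{1/2}s).
\end{equation}
By Eq.~(\ref{Xeq}), $\dot y=-\Omega^2x_I+O(s+H/a)$. Also
$2yx_Iy=x_Iy^2+y^2x_I$, because $[x_I,y]=i$. The expression in parentheses
therefore has derivative $-\Omega^2x_I^3+O(s+H/a)$, and Eq.~(\ref{weight})
yields
\begin{equation}
R\equiv W_I-\dot B-iW_IB=O(\hbar^{1/2}H/a).
\end{equation}
For any $\Phi(t)$ we have
\begin{equation}
(i\partial_t-W_I)(1-iB)\Phi=i\dot\Phi+B\dot\Phi-R\Phi .
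\label{resid}
\end{equation}
We define $\Phi_0=f$ and
\begin{equation}
i\dot\Phi_{j+1}=R\Phi_j-B\dot\Phi_j,\qquad\Phi_{j+1}(0)=[iB(0)]^{j+1}f .
\end{equation}
By induction $\dot\Phi_j=O(\hbar^{j/2}H/a)$ and $\Phi_j=O(\hbar^{j/2})$. For
$\Phi=\sum_{j\le N}\Phi_j$ the right side of Eq.~(\ref{resid}) telescopes to
$-i\dot\Phi_{N+1}$.

Let $N\ge3$, and let $\psi_N$ be the wave function with profile
\begin{equation}
F_N=U_0(1-iB)\sum_{j=0}^N\Phi_j=U_0f+O(\hbar^{1/2}).
\label{FN}
\end{equation}
The remainder $r=\psi-\psi_N$ satisfies
$\partial_tr=-(i/\hbar)a^3\hat\rho\,r+h$. The profile of the source $h$ is
$O(\hbar^{(N+1)/2}H/a)$, and that of $r(0)$ is $[iB(0)]^{N+1}f$. Write
$\|\chi\|_\rho^2=\langle\chi,\hat\rho\chi\rangle$. Since $V(q+\epsilon x)$ is
at most $s^2$ times a fixed polynomial in $|x|$, a wave function $\chi$ with
an $O(1)$ profile has
\begin{equation}
\|\chi\|_\rho\le Cs,\qquad\langle\chi,V^{3/2}\chi\rangle\le Cs^3 .
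\label{prof}
\end{equation}
Unitarity gives $d\|r\|/dt\le\|h\|$, and $\dot{\hat\rho}\le0$ gives
$d\|r\|_\rho/dt\le\|h\|_\rho$. Consequently
\begin{equation}
\|r\|\le C\hbar^{(N+1)/2},\qquad
E\equiv a^3\|r\|_\rho^2\le C\hbar^{N+1}a^3 .
\label{rem}
\end{equation}
For any fixed $L$, the choice $N\ge3L+3$ thus gives
\begin{equation}
E\le C\hbar^4
\label{E}
\end{equation}
as long as $a\le\hbar^{-L}$.

For a single well the restriction on $a$ can be removed. Take $L=4/\tau$,
define $t_1$ by $a(t_1)=\hbar^{-L}$, and let $t_1\le t\le T$. Since $M$ is
bounded, Eqs.~(\ref{tail}) and (\ref{prof}) give
\begin{equation}
E\le C,\qquad a^3\langle r,V^{3/2}r\rangle\le Ca^{-\tau}\le C\hbar^4 .
\label{crude}
\end{equation}
Taylor's formula near $\phi=0$ and Eq.~(\ref{V2}) elsewhere show that
\begin{equation}
|2V-\phi V'|+|V-\tfrac12m^2\phi^2|\le CV^{3/2}.
\label{anh}
\end{equation}
We apply the virial identity (\ref{virial}) to
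$\tilde E=a^3\langle r,\hat G_{3/2}r\rangle$ and obtain
\begin{equation}
\Bigl|\frac{d\tilde E}{dt}\Bigr|\le
C\bigl(Ha^3\langle r,V^{3/2}r\rangle+|\dot H|E+a^3\|r\|_\rho\|h\|_\rho\bigr)
\le CHa^{-\tau}.
\end{equation}
Hence $\tilde E(t)\le CE(t_1)+Ca(t_1)^{-\tau}\le C\hbar^4$. At these times
$\frac94H^2\le m^2-\frac12\Omega^2$, so
$\frac12\hat v^2+\frac12m^2\phi^2+\frac32H\hat D$ is at least a fixed positive
multiple of $\hat v^2+\phi^2$. Equation (\ref{anh}) then gives
$E\le C(\tilde E+Ca^3\langle r,V^{3/2}r\rangle)$. With Eq.~(\ref{crude}), this
proves Eq.~(\ref{E}) on all of $[0,T]$.

We can now evaluate the source. By Eq.~(\ref{E}) and the Schwarz inequality,
replacing $\psi$ by $\psi_N$ changes $K$ and $M-K$ by $O(\hbar^2)$. Also
$\|F_N\|=1+O(\hbar^2)$. Writing $\langle\cdot\rangle_N$ for expectation values
in $F_N$, we have
\begin{align}
K&=\tfrac12P^2+\hbar^{1/2}P\langle p\rangle_N
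+\tfrac12\hbar\langle p^2\rangle_N+O(\hbar^2),\nonumber\\
M-K&=\frac{V(q)}{s^2}+\hbar^{1/2}\frac{V'(q)}{s}\langle x\rangle_N
+\tfrac12\hbar V''(q)\langle x^2\rangle_N+\hbar\langle W\rangle_N+O(\hbar^2).
\label{source}
\end{align}
By Eq.~(\ref{FN}) and the assumption on $f$, both $\langle x\rangle_N$ and
$\langle p\rangle_N$ are $O(\hbar^{1/2})$. Therefore $\Delta\le C\hbar$ on
$[0,T]$, with $C$ independent of $T$. For small $\hbar$ the continuous
function $\Delta$ can never reach $\eta_0$. So Eq.~(\ref{stab}) applies with
$\eta=C\hbar$, for every $T$ in a single well and while $a\le\hbar^{-L}$ in
general. In a single well $\|\phi r\|+\|\hat vr\|\le CsE^{1/2}$, and the means
in the exact state are
\begin{equation}
\bar\phi\equiv\langle\phi\rangle=q+\epsilon\langle x\rangle_N+O(\hbar^2s),
\qquad
\bar v\equiv\langle\hat v\rangle=\dot q+\epsilon\langle p\rangle_N
+O(\hbar^2s).
\label{means}
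\end{equation}

We have thus proved the main result. {\it For a single-well potential and
initial data (\ref{data}) there are $C$ and $\hbar_0>0$ such that, for all
$\hbar\le\hbar_0$ and all $t\ge0$,}
\begin{equation}
\Bigl|\ln\frac{a}{a_c}\Bigr|+\Bigl|\ln\frac{H}{H_c}\Bigr|
+\Bigl|\ln\frac{\rho}{\rho_c}\Bigr|
+a_c^{3/2}\bigl(|\bar\phi-\phi_c|+|\bar v-\dot\phi_c|\bigr)\le C\hbar .
\label{main}
\end{equation}
{\it If only Eq.~(\ref{V1}) is assumed, then for every $L$ the first three
terms obey such a bound while $a\le\hbar^{-L}$.} The classical amplitude is of
order $a_c^{-3/2}$, so Eq.~(\ref{main}) also keeps the phase of the
oscillation correct to $O(\hbar)$ through infinitely many periods.

The same formulas give the quantum correction. Let $u_c$ now be the
$L^2$-valued solution of
\begin{equation}
\ddot u_c+3H_c\dot u_c+V''(\phi_c)u_c=0,\qquad
u_c(0)=a_0^{-3/2}xf,\quad\dot u_c(0)=a_0^{-3/2}pf .
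\end{equation}
By Eq.~(\ref{means}), the first two terms of the two lines of
Eq.~(\ref{source}) add up to $a^3[\bar v^2/2+V(\bar\phi)]+O(\hbar^2)$. By
Eqs.~(\ref{FN}) and (\ref{WI}), the three quantities
$\langle x^2\rangle_N-\|x_If\|^2$, $\langle p^2\rangle_N-\|p_If\|^2$ and
$\langle W\rangle_N$ are $O(\hbar^{1/2})$. If $f$ is even or odd they are
$O(\hbar)$. Indeed, $B$ is odd under $x\to-x$, and $W_I$ and $R$ are odd up to
$O(\hbar H/a)$. The first correction $\Phi_1-iBf$ therefore has parity
opposite to $f$ up to $O(\hbar)$, and $\langle f,x_I^3f\rangle=0$. Lastly,
Eq.~(\ref{stab}) lets us replace $sx_If$, $sp_If$ and $q$ by $u_c$,
$\dot u_c$ and $\phi_c$ with errors $O(\hbar s)$. Thus, {\it for a single well
and uniformly for $t\ge0$,}
\begin{equation}
H^2+\frac{k}{a^2}=\Lambda+\frac{\bar v^2}{2}+V(\bar\phi)
+\frac\hbar2\Bigl(\|\dot u_c\|^2+V''(\phi_c)\|u_c\|^2\Bigr)
+O\Bigl(\frac{\hbar^{\nu}}{a^3}\Bigr),
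\label{corrected}
\end{equation}
{\it where $\nu=3/2$ in general and $\nu=2$ if $f$ has definite parity.}

For a Gaussian $f$, $u_c$ is a complex mode function times a fixed vector, and
the correction in Eq.~(\ref{corrected}) is the leading term of $H_q/a^3$ in
Ref.~\cite{kjss}. It is counted there as of order $\hbar^2$, but the Wronskian
condition used there makes the squared mode function proportional to
$1/\hbar$. At $t=0$, and for centered $f$, the correction is the leading term
of $H^2-H_c^2$, so the order $\hbar$ in Eq.~(\ref{main}) cannot be improved.
At late times it dilutes like dust. It is at most $C\hbar/a_c^3$, and by the
uncertainty relation it is at least $[1-o(1)]\hbar m/(2a_c^3)$.

The results extend to a closed universe with $\Lambda>0$ and $\inf H_c>0$.
There the Picard iteration gives a solution as long as $H>0$, and
Eq.~(\ref{stab}) keeps $H\ge H_c/2$. Then $H$ and $\dot H/H$ are bounded,
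which is all that the choice of $\beta$ requires, and Eq.~(\ref{weight})
holds. The function $\dot H_c$ is integrable because $\dot H_c\le a_c^{-2}$
and $H_c>0$. Equation (\ref{compare}) holds up to a constant factor, by
Gronwall's inequality applied to
$|\delta H|\le Ca_c^{-2}(|\delta\ln a|+|\delta M|)$. The sign of $k$ was used
nowhere else.

Finally, we ask what distinguishes coherent states from other states. The
profile map and $U_0$ both send the set of Gaussian states onto itself. By
Eqs.~(\ref{FN}) and (\ref{rem}), in a single well the norm distance of a pure
state $\psi(t)$ from this set equals its initial distance up to
$O(\hbar^{1/2})$, for all $t$. The expansion therefore neither creates nor
destroys coherence at leading order. A displaced first excited state stays a
fixed distance from every coherent or squeezed state, and yet it satisfies
Eq.~(\ref{main}). Localization in phase space suffices for classical
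spacetime, and coherence in the sense of Ref.~\cite{kjss} is not needed.

One conclusion holds even without localization. The derivation of
Eq.~(\ref{decay}) uses neither Eq.~(\ref{data}) nor the smallness of $\hbar$,
so in a single well $\rho\to0$ for every flat or open expanding solution in
$Y_1$. Numerical solutions of Eq.~(\ref{sc}) have been interpreted as showing
a permanent cosmological constant due to zero-point fluctuations
\cite{husain}. This cannot be the true late-time behavior for single wells,
among them the quadratic potential used there.

A false vacuum changes the outcome. Let $k=\Lambda=0$, and let $V$ satisfy
Eq.~(\ref{V1}) and have another nondegenerate local minimum $\phi_*$ with
$V(\phi_*)>0$. We mix the coherent state at $(\phi_0,v_0)$ with a coherent
state at rest at $\phi_*$, giving the latter the weight $e^{-1/\hbar}$. This
mixture has the form (\ref{data}), since the exponential weight compensates
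for displacements of order $\hbar^{-1/2}$ in every Schwartz seminorm. Suppose
that $|\delta\ln a|+|\delta\ln H|\le1$ for all $t$. Then $H$ is comparable to
$s$, so Eq.~(\ref{weight}) holds and $|\kappa|\le Cs^2$. We apply the
construction of $\psi_N$ to the second component, with $q\equiv\phi_*$,
$\Omega^2=V''(\phi_*)$ and $g=V'''(\phi_*)$. Its linearized equation
$\ddot\xi+\Omega^2\xi=\kappa\xi$ has bounded solutions, so the first estimate
in Eq.~(\ref{rem}) holds. This component therefore remains concentrated at
$\phi_*$, and $H^2=\rho\ge\frac14e^{-1/\hbar}V(\phi_*)$ for all $t$. Since
$H_c\to0$, we have a contradiction. Hence
$\sup_t(|\delta\ln a|+|\delta\ln H|)>1$ for every small $\hbar$, and
Eq.~(\ref{V2}) cannot simply be omitted from the result for all times.

In summary, for a homogeneous scalar field in a single well the exact
semiclassical solution follows the classical one forever, with the optimal
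relative error $O(\hbar)$, and obeys the corrected Einstein equation
(\ref{corrected}). The shape of the wave packet affects only the correction,
whereas an exponentially small admixture of a false vacuum eventually spoils
the classical geometry. We have taken Eq.~(\ref{sc}) as given and have not
estimated its error relative to the Wheeler-DeWitt equation. Inhomogeneous
modes, minima with $m^2\le\frac94\Lambda$ and recollapsing universes are not
covered. For plateau potentials and degenerate double wells satisfying
Eq.~(\ref{V1}) we have proved the bound only for $a\le\hbar^{-L}$.

\begin{thebibliography}{99}
\bibitem{dewitt} B. S. DeWitt, Phys. Rev. {\bf 160}, 1113 (1967).
\bibitem{kiefer} C. Kiefer, in {\it Canonical Gravity: From Classical to
Quantum}, edited by J. Ehlers and H. Friedrich (Springer, Berlin, 1994).
\bibitem{kim} S. P. Kim, ``Coherent State Representation of Semiclassical
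Quantum Gravity'', gr-qc/9609009.
\bibitem{finelli} F. Finelli, G. P. Vacca, and G. Venturi, Phys. Rev. D
{\bf 58}, 103514 (1998), gr-qc/9712098.
\bibitem{kjss} S. P. Kim, J.-Y. Ji, H.-S. Shin, and K.-S. Soh, ``Coherence and
Emergence of Classical Spacetime'', gr-qc/9703064.
\bibitem{bojowald} M. Bojowald and A. Skirzewski, Rev. Math. Phys. {\bf 18},
713 (2006).
\bibitem{husain} V. Husain and S. Singh, ``Semiclassical cosmology with back
reaction: the Friedmann-Schr\"odinger equation and inflation'',
arXiv:1811.03673.
\bibitem{muzammil} V. Husain and M. Muzammil, ``Semiclassical geometrodynamics
of homogeneous cosmology'', arXiv:2210.07458.
\bibitem{pinamonti} N. Pinamonti and D. Siemssen, Commun. Math. Phys.
{\bf 334}, 171 (2015).
\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974);
G. A. Hagedorn, {\it ibid.} {\bf 71}, 77 (1980).
\bibitem{combescure} M. Combescure and D. Robert, Asymptot. Anal. {\bf 14},
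377 (1997).
\bibitem{ammari} Z. Ammari, J. Malartre, and M. Zerzeri, ``Higher-Order
Approximation of Coherent State Dynamics in Self-Interacting Quantum Field
Theories'', arXiv:2603.06026.
\bibitem{scattering} G. A. Hagedorn and A. Joye, Ann. Henri Poincar\'e
{\bf 1}, 837 (2000), math-ph/9911036; R. Carles, ``On semi-classical limit of
nonlinear quantum scattering'', arXiv:1502.05652.
\bibitem{chernoff} P. R. Chernoff, J. Funct. Anal. {\bf 12}, 401 (1973).
\bibitem{kato} T. Kato, J. Fac. Sci. Univ. Tokyo, Sect. I {\bf 17}, 241
(1970).
\bibitem{haraux} See, e.g., A. Haraux and E. Zuazua, Arch. Ration. Mech. Anal.
{\bf 100}, 191 (1988).
\bibitem{turner} M. S. Turner, Phys. Rev. D {\bf 28}, 1243 (1983).
\bibitem{rendall} A. D. Rendall, Class. Quantum Grav. {\bf 24}, 667 (2007),
gr-qc/0611088.
\bibitem{arnold} V. I. Arnold, {\it Geometrical Methods in the Theory of
Ordinary Differential Equations} (Springer, New York, 1988), Chap. 5.
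\end{thebibliography}

\end{document}
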